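\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}

\title{On the number of unit volume simplices\\ in sets with small sumset or small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A construction of Erd\H{o}s and Purdy gives $n$ points in $\RR^d$ that
span $\Omega(n^d\log\log n)$ simplices of the same nonzero volume. We
prove matching, or nearly matching, upper bounds for three classes of
point sets, each of which contains the construction.
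(i) Every set $S$ of $n$ points in $\RR^d$ with $|S+S|\leq \kappa n$
spans at most $\kappa^{O(1)}n^d\log\log n$ simplices of unit volume.
For bounded $\kappa$ this is tight, including the factor $\log\log n$.
(ii) Any $n$ points of an integer grid of polynomial size in $\RR^d$
span at most $n^{d+o(1)}$ simplices of a given nonzero volume, and at
most $n^{d-1+o(1)}$ such simplices of dimension $d-1\geq 2$.
(iii) Any $n$ points in the plane with rational coordinates of
$O(\log n)$ bits span at most $n^{2+o(1)}$ triangles of a given nonzero
area. The bounds for full-dimensional simplices in (ii) and (iii)
extend to number fields of degree $o(\log n)$. The problem for
arbitrary real point sets remains open.
\end{abstract}

\section{Introduction}

In many Erd\H{o}s type problems on repeated configurations, the best
construction is a piece of a lattice, and its analysis is arithmetic.
The upper bounds come from incidence geometry, which does not see the
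arithmetic, and a polynomial gap separates the two. In this paper we
consider the problem of repeated volumes, and prove upper bounds that
do see the arithmetic.

Oppenheim asked in 1967 how many triangles of unit area can be spanned
by $n$ points in the plane (see~\cite{bmp-05}). Erd\H{o}s and
Purdy~\cite{ep-71} showed that a $\sqrt{\log n}\times (n/\sqrt{\log n})$
section of the integer lattice spans $\Omega(n^2\log\log n)$ triangles
of the same area. It is conjectured that the maximum is $n^{2+o(1)}$
(see~\cite[Section~2]{dt-08}). Their upper bound $O(n^{5/2})$ was
lowered to $O(n^{7/3})$ by Pach and Sharir~\cite{ps-92}, to
$O(n^{44/19})$ by Dumitrescu, Sharir, and T\'oth~\cite{dst-09}, to
$O(n^{9/4+\eps})$ by Apfelbaum and Sharir~\cite{as-10}, and to
$O(n^{20/9})$ by Raz and Sharir~\cite{rs-17}. The last paper also
studies restricted point sets, and proves the bound $O(n^{31/14})$ for
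convex grids.

In three-space, Dumitrescu and T\'oth~\cite{dt-08} proved that the
maximum number of unit volume tetrahedra is $O(n^{7/2})$ and
$\Omega(n^3\log\log n)$. For unit area triangles in three-space, the
bound $n^{17/7+o(1)}$ is proved in~\cite{dst-09}. Simplices of
{\em minimum} volume are much better understood: a charging scheme
in~\cite{dt-08} assigns each of them to one of its faces, and shows that
their number is $O(n^d)$ in $\RR^d$.

Number theorists have studied the closely related problem of counting
$d\times d$ matrices with a given nonzero determinant. If the entries
range over all integers in $[-H,H]$, the number is
$O(H^{d^2-d}\log H)$~\cite{s-10}, and the exponent is
sharp~\cite{drs-93}. For entries from an arbitrary set $A\subset\RR$,
Shkredov and Shparlinski~\cite{ss-24} obtained a power saving over the
trivial bound $O(|A|^{d^2-1})$. Number fields have recently entered the
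study of distances, too. They were used to disprove the unit distance
conjecture~\cite{o-26a,s-26} and, through the product formula, to prove
the weak pinned distance conjecture~\cite{o-26b}.

\paragraph{Our contribution.}
We determine the order of magnitude of the maximum number of unit
volume simplices for real point sets with a small sumset, in every
dimension $d\geq 2$. If $|S+S|\leq\kappa n$, there are at most
$\kappa^{O(1)}n^d\log\log n$ of them (Theorem~\ref{T-sum}). So the
construction of Erd\H{o}s and Purdy is optimal up to a constant factor
when $\kappa$ is bounded, and its exponent is optimal when
$\kappa=n^{o(1)}$.

We then drop all additive structure, and restrict the size of the
coordinates instead. Any $n$ points of $\ZZ^d$ span $O(\tau(m)^{d-1}n^d)$
simplices of volume $m/d!$, where $\tau(m)$ is the number of positive
divisors of $m$ (Theorem~\ref{T-int}). For every subset of a grid of
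polynomial size, this gives $n^{2+o(1)}$ triangles and $n^{3+o(1)}$
tetrahedra, in place of the exponents $20/9$ and $7/2$. For triangles in
a three-dimensional grid we get $n^{2+o(1)}$, in place of the exponent
$17/7$ (Theorem~\ref{T-codim}). Theorem~\ref{T-field} extends the
full-dimensional bound to algebraic integers. Finally, we prove the
planar conjecture for points of polynomial height with arbitrary
denominators (Theorem~\ref{T-rat}). This case needs a further idea,
since a single point may then be a vertex of $\Omega(n^{4/3})$ unit area
triangles. The exponents of $n$ in all our bounds are best possible.

These results fall short of the full conjecture. They do not improve the
known bounds for real point sets that have both a large sumset and a
large height.

\paragraph{Organization.}
Section~\ref{S-toolbox} collects tools from additive combinatorics and
from the theory of heights. Sets with a small sumset, integer points,
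and points with denominators are treated in Sections~\ref{S-sum},
\ref{S-int}, and~\ref{S-rat}, respectively. Logarithms are natural unless
a base is shown, and implied constants may depend on $d$. We always take
$\kappa$ to be an integer with $\kappa\geq 2$, so that $\kappa^{O(1)}$
absorbs constant factors.

\section{Toolbox}\label{S-toolbox}

We use two classical estimates~\cite{hw-08}: the divisor bound
$\tau(m)\leq\exp(O(\log m/\log\log m))$, and Mertens' estimate
$\sum_{p\leq x}(\log p)/p=O(\log x)$.

\subsection{Approximate groups}

We write $kV$ for the $k$-fold sumset $V+\dots+V$. A finite set
$V\subset\RR^d$ is a {\em $\kappa$-approximate group} if $0\in V$,
$V=-V$, and $2V\subset X+V$ for some set $X$ with $|X|\leq\kappa$. Then
$kV\subset(k-1)X+V$, and so
\begin{equation}\label{eq:growth}
|kV|\leq \kappa^{k-1}|V| \qquad\mbox{and}\qquad |kV|\leq k^{\kappa}|V|
\qquad (k\geq 1).
\end{equation}
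Every linear image of $V$ is a $\kappa$-approximate group. For a line
$\ell$ through the origin, $2V\cap\ell$ is a $\kappa^3$-approximate
group in $\ell$. Indeed, $4V$ is covered by $\kappa^3$ translates of
$V$, and if such a translate contains a point $z\in\ell$, then its
intersection with $\ell$ lies in $z+(2V\cap\ell)$.

The next statement is the standard consequence of the
Pl\"unnecke--Ruzsa inequality and Ruzsa's covering lemma.

\begin{lemma}\label{lem:PR} {\rm (See~\cite{tv-06}.)}
If $S\subset\RR^d$ is finite and nonempty, and $|S+S|\leq\kappa|S|$, then
$S-S$ is a $\kappa^5$-approximate group with at most $\kappa^2|S|$
elements.
\end{lemma}

\begin{lemma}\label{lem:Ruzsa} {\rm (Ruzsa~\cite{r-94}; see also~\cite[Chapter~5]{tv-06}.)}
There is an absolute constant $c$ such that if $U\subset\RR$ is finite
and $|U+U|\leq\kappa|U|$, then $2U-2U$ contains a generalized arithmetic
progression of dimension at most $\kappa^c$ with at least
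$\exp(-\kappa^c)|U|$ distinct elements.
\end{lemma}

Let $V\subset\RR^d$ be a $\kappa$-approximate group. A {\em line of $V$}
is a line $\ell=\RR x$ with $x\in V\setminus\{0\}$. Its {\em weight} is
$\mu(\ell)=|2V\cap\ell|\geq 3$. Every line parallel to $\ell$ contains at
most $\mu(\ell)$ points of $V$. We bound the number of heavy lines by an
argument of Solymosi~\cite{s-09}.

\begin{lemma}\label{lem:rays}
Let $d\geq 2$. If the lines of $V$ of weight at least $M$ span $\RR^d$,
then their number is at most $\kappa^{O(1)}|V|/M^d$.
\end{lemma}
\begin{proof}
Let $s$ be the number of these lines, and choose a linear functional
$\lambda$ that vanishes on none of them. They meet the hyperplane
$\lambda=1$ in $s$ points, which span it. A triangulation that uses all
$s$ points has at least $s-d+1\geq s/d$ simplices of dimension $d-1$.
Each simplex defines $d$ rays from the origin, and each ray contains at
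least $(\mu(\ell)-1)/2\geq M/3$ nonzero points of $2V$. Adding one such
point from each ray, we obtain at least $(M/3)^d$ distinct points of
$2dV$ in the interior of the cone over the simplex. These interiors are
disjoint, so $(s/d)(M/3)^d\leq|2dV|\leq\kappa^{2d-1}|V|$.
\end{proof}

\subsection{Heights}

Let $K$ be a number field of degree $D$, with ring of integers $\OK$. By
a {\em place} $v$ we mean either one of the $D$ embeddings
$\sigma:K\to\CC$, with $|t|_\sigma=|\sigma(t)|$, or a prime ideal $\pp$,
with $|t|_\pp=(\Nm\pp)^{-{\rm ord}_\pp t}$. The product formula states
that $\prod_v|t|_v=1$ for $t\neq 0$ (see~\cite{bg-06}). For $w\in K^d$,
let $|w|_v$ be the largest absolute value of a coordinate, and define
the {\em height} of $w$ by
$$H(w)=\prod_v\max(1,|w|_v).$$
For $K=\QQ$ and $w=(a_1/b,\ldots,a_d/b)$ in lowest terms, this is
$\max(|a_1|,\ldots,|a_d|,|b|)$. If $w\neq 0$, then $\prod_v|w|_v\geq 1$,
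and hence
\begin{equation}\label{eq:small}
\prod_v\max(1,|w|_v^{-1})\leq H(w).
\end{equation}

Let $\Sigma$ be a finite set of places that contains all embeddings, and
let $\Nm\Sigma$ be the product of the norms of its primes. The
{\em profile} of $w\neq 0$ on $\Sigma$ is the list of the numbers
$\lfloor\log_2|w|_\sigma\rfloor$ and $|w|_\pp$, for $\sigma,\pp\in\Sigma$.
If $w$, $w'$, and $w^*$ have the same profile, then
\begin{equation}\label{eq:profile}
|w-w'|_\sigma\leq 4|w^*|_\sigma \qquad\mbox{and}\qquad
|w-w'|_\pp\leq|w^*|_\pp \qquad(\sigma,\pp\in\Sigma).
\end{equation}

\begin{lemma}\label{lem:profiles}
For every $\eps>0$ there is a constant $C=C(\eps)$ such that the nonzero
vectors of height at most $Y$ have at most $C^D(Y^2\,\Nm\Sigma)^\eps$
profiles on $\Sigma$. Moreover, $\Sigma$ has at most
$C^D(\Nm\Sigma)^\eps$ subsets.
\end{lemma}
\begin{proof}
We use Rankin's trick. Put $q_\sigma=2$ and $q_\pp=\Nm\pp$. A profile is
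described by the integers $k_v=\lfloor\log|w|_v/\log q_v\rfloor$, and
$\prod_{v\in\Sigma}q_v^{|k_v|}\leq 2^DY^2$ by~\eqref{eq:small}. So the
number of profiles is at most
$$(2^DY^2)^\eps\prod_{v\in\Sigma}\ \sum_{k\in\ZZ}q_v^{-\eps|k|}.$$
If $q_v^\eps\geq 3$, the inner sum is at most $2\leq q_v^\eps$. There are
at most $D(1+3^{1/\eps})$ other places, and for each of them the inner
sum is bounded in terms of $\eps$. This proves the first claim. The same
splitting of the places bounds $2^{|\Sigma|}$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $Q$ and $R_\sigma$ be positive numbers with
$Q\prod_\sigma R_\sigma\leq 16^D$. Suppose that any two distinct
elements $t,t'$ of a set $E\subset K$ satisfy $|t-t'|_\sigma\leq R_\sigma$
for all $\sigma$, and $\prod_\pp|t-t'|_\pp\leq Q$. Then $|E|\leq 48^{2D}$.
\end{lemma}
\begin{proof}
The set $\sigma(E)$ lies in a square of side $2R_\sigma$. Cut it into
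$48^2$ congruent squares, each of diameter less than $R_\sigma/16$. If
two distinct elements were in the same small square for every $\sigma$,
then $\prod_v|t-t'|_v<1$, contrary to the product formula.
\end{proof}

\section{Sets with a small sumset}\label{S-sum}

\begin{theorem}\label{T-sum}
Let $d\geq 2$ and $n\geq 16$. A set $S$ of $n$ points in $\RR^d$ with
$|S+S|\leq\kappa n$ spans at most $\kappa^{O(1)}n^d\log\log n$ simplices
of any given nonzero volume. There are point sets with $\kappa=O(1)$ for
which this number is $\Omega(n^d\log\log n)$.
\end{theorem}

\paragraph{Lower bound.}
We stack copies of the planar example, as in~\cite{dt-08}. Let $G$ be
the rectangular section of $\ZZ^2$ used in~\cite{ep-71}, which spans
$\Omega(|G|^2\log\log|G|)$ triangles of some area $A>0$. Put
$S=G\times\{0,1\}^{d-2}$, so that $|S+S|\leq 2^d|S|$. Take one of these
triangles in $G\times\{0\}$, and one arbitrary point of $G\times\{u\}$
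for each of the $d-2$ unit vectors $u$. The resulting simplex has volume
$2A/d!$. Note that the coordinates of $S$ are integers of size
$O(|S|)$, so the same example serves in the later sections.

\paragraph{Upper bound.}
We project along lines of $S-S$ until we reach the plane. By
Lemma~\ref{lem:rays}, this costs a convergent geometric series in every
dimension above two. In the plane, each of the $O(\log n)$ dyadic
classes of weights could contribute equally. The main point is that
essentially only the first $\log\log n$ classes do, because a small
approximate group cannot contain the reciprocals of many terms of a long
arithmetic progression. We prove this first.

\begin{lemma}\label{lem:AP}
Let $W\subset\RR$ be a $\kappa$-approximate group with $|W|\leq N$, where
$N\geq 16$. Let $\alpha\in\RR$, and let $L$ be an integer with
$2\leq L\leq N^4$. Let $I$ be the set of all $i\in\{1,\ldots,L\}$ such
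that $\alpha+i\neq 0$ and $1/(\alpha+i)\in W$. Then
$$|I|\leq\kappa^{O(1)}L\left(\frac{\log\log N}{\log L}\right)^2.$$
\end{lemma}
\begin{proof}
Put $y_i=1/(\alpha+i)$ for $i\in I$. We may assume that $|I|>\kappa$.

\smallskip\noindent{\em Step 1: $\alpha$ is algebraic.}
If $W$ has $r$ elements that are linearly independent over $\QQ$, then
$k^r\leq|rkW|\leq(rk)^\kappa N$ for all $k$, by~\eqref{eq:growth}. Hence
$r\leq\kappa$. So any $\kappa+1$ of the $y_i$ satisfy a nontrivial
rational relation $\sum_i c_iy_i=0$. The polynomial
$\sum_ic_i\prod_{j\neq i}(z+j)$ vanishes at $z=\alpha$, but not at $z=-i$
when $c_i\neq 0$. Thus $K=\QQ(\alpha)$ has degree $D\leq\kappa$.

Let $q_i$ be the least positive integer with $q_iy_i\in\OK$, and let
$f\in\ZZ[z]$ be the primitive minimal polynomial of $-\alpha$. Then
$z^Df(i-1/z)$ is a primitive minimal polynomial of $y_i$, with leading
coefficient $f(i)$. The monic minimal polynomial of $y_i$ has integer
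coefficients after multiplication by $q_i^D$. Therefore
\begin{equation}\label{eq:f}
|f(i)|\leq q_i^D.
\end{equation}

\smallskip\noindent{\em Step 2: the denominators $q_i$ involve few primes.}
Call $J\subset I$ {\em dissociated} if the subset sums of
$\{y_j:j\in J\}$ are all distinct. For such a set,
$2^{|J|}\leq|J|^\kappa N$ by~\eqref{eq:growth}, unless $J$ is empty. So
$|J|\leq s$ for an integer $s=O(\kappa^2\log N)$.

Let $J$ be a maximal dissociated subset of $I$, and let
$i\in I'=I\setminus J$. Then $y_i$ is a combination of the $y_j$,
$j\in J$, with coefficients in $\{0,\pm1\}$. So for every prime $\pp$
there is a $j\in J$ with $|y_i|_\pp\leq|y_j|_\pp$, and for this $j$ the
number
$$(j-i)\,y_i=y_i/y_j-1$$
is integral at $\pp$. It follows that $y_i\prod_{j\in J}(j-i)\in\OK$, and
hence $q_i\leq L^s$ for all $i\in I'$.

Now let $J'$ be a maximal dissociated subset of $I'$. Every $y_i$,
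$i\in I'$, is an integer combination of the $y_j$, $j\in J'$. So $q_i$
divides $\prod_{j\in J'}q_j\leq L^{s^2}$. Let $P$ be the set of prime
factors of this product, and put $\omega=1+s^2\log_2L$. Then
$|P|\leq\omega$, $|J|\leq\omega$, and
$$\log\omega\leq\kappa^{O(1)}\log\log N.$$
If $L\leq\omega^4$, the lemma follows from $|I|\leq L$. We assume from now
on that $\omega<L^{1/4}$.

\smallskip\noindent{\em Step 3: a second moment estimate.}
For a prime power $p^a$, let $A(p^a)=\{i\in I':p^a\mid q_i\}$. If
$i\in A(p^a)$, then $p^{a-1}y_i$ fails to be integral at some prime $\pp$
above $p$, that is, $|\alpha+i|_\pp<|p|_\pp^{a-1}$. Two integers $i$ that
satisfy this inequality for the same $\pp$ are congruent modulo $p^a$.
Hence $A(p^a)$ lies in at most $D$ residue classes modulo $p^a$.

Delete from $I'$ the at most $3D\sqrt L$ indices with $|f(i)|\leq\sqrt L$.
For each $p\in P$, also delete the at most $D$ elements of $A(p^a)$,
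where $p^a$ is the first power of $p$ above $L$. Let $I''$ be the
remaining set; we have $|I\setminus I''|=O(D\sqrt L)$.
By~\eqref{eq:f}, every $i\in I''$ satisfies
$$\frac{\log L}{2D}\leq\log q_i=
\sum_{p\in P}\ \sum_{a\geq 1:\ p^a\leq L}{\bf 1}[i\in A(p^a)]\,\log p.$$
Square this inequality and sum over $i\in I''$. Since
$|A(p^a)\cap A(r^b)|\leq D^2(L/{\rm lcm}(p^a,r^b)+1)$, we obtain
$$|I''|\,\frac{\log^2L}{4D^2}\leq
D^2L\left[\Big(\sum_{p\in P}\frac{\log p}{p-1}\Big)^2+
\sum_{p\in P}\log^2p\sum_{a\geq1}\frac{2a-1}{p^a}\right]
+D^2\omega^2\log^2L.$$
The bracket is $O(\log^2\omega)$. This follows from Mertens' estimate for
the primes $p\leq\omega$, and from $|P|\leq\omega$ for the larger ones.
The last term is $O(D^2L)$. Altogether,
$|I|=O(D^4L\log^2\omega/\log^2L)$, as required.
\end{proof}

\begin{corollary}\label{cor:hyp}
Let $U,W\subset\RR$ be $\kappa$-approximate groups with at most $N$
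elements each, where $N\geq 16$, and let $M=|U|\geq 3$. For $m\neq 0$, the
equation $xy=m$ has at most $\kappa^{O(1)}M(\log\log N/\log M)^2$
solutions in $U\times W$.
\end{corollary}
\begin{proof}
Let $X\subset U$ be the set of first coordinates of the solutions, and
let $c$ be the constant of Lemma~\ref{lem:Ruzsa}. If
$\log M\leq 2\kappa^c$, the bound $|X|\leq M$ suffices. Otherwise, the
longest side of the progression in that lemma is an ordinary progression
$Z=\{b+i\delta:1\leq i\leq L\}\subset 4U$, with $\delta\neq 0$ and
$\log L\geq(\log M)/(2\kappa^c)>1$. Clearly $L\leq|4U|\leq N^4$.

The $L|X|$ differences $x-z$, with $x\in X$ and $z\in Z$, lie in $5U$. So
some translate of $Z$ contains at least $L|X|/(\kappa^4M)$ points of $X$.
Write these points as $\delta(\alpha+i)$. Then
$1/(\alpha+i)\in(\delta/m)W$, and Lemma~\ref{lem:AP} gives the result.
\end{proof}

\begin{proposition}\label{pro:det}
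Let $d\geq 2$, and let $V\subset\RR^d$ be a $\kappa$-approximate group
with $|V|\leq N$, where $N\geq 16$. For $m\neq 0$, the equation
$\det(x_1,\ldots,x_d)=m$ has at most $\kappa^{O(1)}|V|^{d-1}\log\log N$
solutions in $V^d$.
\end{proposition}
\begin{proof}
A transposition of two vectors only changes the sign of $m$. So, at the
cost of a factor $d$, we may count only the solutions in which
$\ell=\RR x_1$ has the smallest weight among the lines $\RR x_i$. If
$2^j\leq\mu(\ell)<2^{j+1}$ for such a solution, then the lines of weight
at least $2^j$ span $\RR^d$. By Lemma~\ref{lem:rays}, for each $j\geq 1$
the number of lines $\ell$ that occur in this way is at most
\begin{equation}\label{eq:lines}
\kappa^{O(1)}\,|V|\,2^{-dj}.
\end{equation}
We proceed by induction on $d$, and write $\mu=\mu(\ell)$.

First let $d=2$. Fix $\ell=\RR u$, and put $U=\{x\in\RR:xu\in 2V\}$ and
$W=\{\det(u,z):z\in V\}$. These are $\kappa^3$-approximate groups with at
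most $N^2$ elements, and $|U|=\mu$. A solution with $x_1\in\ell$ gives a
solution of $xy=m$ in $U\times W$, and at most $\mu$ vectors $x_2$ give
the same $y$. By Corollary~\ref{cor:hyp} and the trivial bound $|U|$, the
line $\ell$ contributes at most
$\kappa^{O(1)}\mu^2\min(1,(\log\log N/j)^2)$ solutions.
By~\eqref{eq:lines}, the total is at most
$$\kappa^{O(1)}|V|\sum_{j\geq 1}
\min\left(1,\frac{(\log\log N)^2}{j^2}\right)
\leq\kappa^{O(1)}|V|\log\log N.$$

Next let $d\geq 3$. Fix $x_1$, and choose a linear map
$\pi:\RR^d\to\RR^{d-1}$ with kernel $\ell$ such that
$\det(x_1,\ldots,x_d)=\det(\pi x_2,\ldots,\pi x_d)$ for all
$x_2,\ldots,x_d$. Each point of $\pi(V)$ has at most $\mu$ preimages in
$V$, and at least $\mu$ preimages in $3V$. The latter gives
$\mu|\pi(V)|\leq\kappa^2|V|$. By the induction hypothesis, the number of
solutions with this $x_1$ is at most
$$\mu^{d-1}\cdot\kappa^{O(1)}|\pi(V)|^{d-2}\log\log N
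\leq\kappa^{O(1)}\mu\,|V|^{d-2}\log\log N.$$
There are at most $\mu$ choices of $x_1$ on $\ell$. By~\eqref{eq:lines},
the total is at most
$\kappa^{O(1)}|V|^{d-1}\log\log N\cdot\sum_j2^{(2-d)j}$, and the series
converges.
\end{proof}

To finish the proof of Theorem~\ref{T-sum}, apply
Proposition~\ref{pro:det} to $V=S-S$ with $N=n^2$, using
Lemma~\ref{lem:PR}. Each simplex of volume $m/d!$ is described by one
vertex $p_0\in S$ and a solution $(p_1-p_0,\ldots,p_d-p_0)\in V^d$. Hence
there are at most $\kappa^{O(1)}n^d\log\log n$ such simplices. \qed

\section{Integer points}\label{S-int}

A sparse subset of a grid may have a sumset of quadratic size, so we need
a different method. As in the bound for minimum volume simplices
in~\cite{dt-08}, we charge every simplex to a face. The choice of the
face is now arithmetic: we compare {\em primitive} normal vectors.

\begin{theorem}\label{T-int}
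Let $d\geq 2$ and $m\geq 1$ be integers. Any $n$ points of $\ZZ^d$ span
at most $(2\tau(m))^{d-1}n^d$ simplices of volume $m/d!$. In particular,
$n$ points of $\ZZ^d\cap[-H,H]^d$, where $H\geq 16$, span at most
$n^d\exp(O(\log H/\log\log H))$ simplices of any given nonzero volume.
Given the divisors of $m$, the simplices can be reported with
$O((\tau(m)^{d-1}\log n+\log H)\,n^d)$ arithmetic operations.
\end{theorem}

\paragraph{Upper bound.}
Let $x_1,\ldots,x_d$ be vectors with determinant $m\neq 0$. Their
{\em normals} $\nu_1,\ldots,\nu_d$ are the vectors of cofactors. They are
characterized by $\langle\nu_j,x_j\rangle=m$ and
$\langle\nu_j,x_k\rangle=0$ for $k\neq j$, and $\nu_j$ does not depend on
$x_j$. Fix an index $i$ and the vectors $x_j$, $j\neq i$. A
{\em completion} is a vector $x_i$ for which the determinant is $m$. Any
two completions, and their normals, are related by
\begin{equation}\label{eq:slide}
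x_i'=x_i+\sum_{j\neq i}t_jx_j,\qquad \nu_i'=\nu_i,\qquad
\nu_j'=\nu_j-t_j\nu_i\quad(j\neq i),
\end{equation}
as one checks by taking inner products. Thus each $\nu_j$, $j\neq i$,
moves along a fixed line $\ell_j$ parallel to $\nu_i$. This line misses
the origin, since the normals are linearly independent. Together, the
normals determine the completion.

Suppose now that the vectors are integral. Write $\nu_j=g_ju_j$, where
$g_j$ is a positive integer and $u_j$ is a primitive integer vector. Then
$g_j$ divides $\langle\nu_j,x_j\rangle=m$. We {\em charge} the tuple
$(x_1,\ldots,x_d)$ to an index $i$ for which the Euclidean norm $\|u_i\|$
is maximum.

\begin{lemma}\label{lem:charge}
Given $m\neq 0$, an index $i$, and integer vectors $x_j$, $j\neq i$, at
most $(2\tau(m))^{d-1}$ integral completions are charged to $i$.
\end{lemma}
\begin{proof}
Fix $j\neq i$ and the value of $g_j$. Then $u_j$ is an integer point of
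the line $\ell_j/g_j$, and it lies in the ball of radius $\|u_i\|$ about
the origin. The line misses the center of the ball, so the chord is
shorter than $2\|u_i\|$. Integer points on the line differ by integer
multiples of $u_i$, so at most two of them lie on the chord. Hence
$\nu_j$ takes at most $2\tau(m)$ values, for each of the $d-1$ indices $j$.
\end{proof}

\begin{corollary}\label{cor:matrix}
For a finite set $V\subset\ZZ^d$ and $m\neq 0$, at most
$d(2\tau(m))^{d-1}|V|^{d-1}$ tuples in $V^d$ have determinant $m$. In
particular, for every finite set $A\subset\ZZ$, at most
$d(2\tau(m))^{d-1}|A|^{d^2-d}$ matrices of size $d\times d$ with entries
in $A$ have determinant $m$.
\end{corollary}

So the exponent $d^2-d$ known for intervals holds for arbitrary sets of
integers of polynomial size.

For a set $S$ of $n$ points, apply the corollary to $V=S-p_0$ for every
$p_0\in S$. Each simplex of volume $m/d!$ is counted $(d+1)!/2\geq d$
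times, which proves the first bound of Theorem~\ref{T-int}. The second
follows from $m=O(H^d)$ and the divisor bound.

\paragraph{Reporting the simplices.}
Sort $S$ lexicographically. Consider each choice of $p_0$, of $i$, and of
linearly independent vectors $x_j\in S-p_0$, $j\neq i$. Use the Euclidean
algorithm to compute $u_i$ and an integer vector $w$ with
$\langle w,u_i\rangle=1$. The rational completion $m\nu_i/\|\nu_i\|^2$
gives the lines $\ell_j$. For a divisor $g$ of $m$, the points
$u\in\ell_j/g$ with $\langle w,u\rangle\in\ZZ$ form a progression with
difference $u_i$, which contains all integer points of the line. Only its
two terms nearest to the origin can lie on the chord, and they are found
by rounding. We get at most $(2\tau(m))^{d-1}$ candidates for $x_i$
from~\eqref{eq:slide}, and test whether $p_0+x_i\in S$ by binary search.
Repetitions are removed by sorting the output. This completes the proof
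of Theorem~\ref{T-int}. \qed

\paragraph{Simplices of codimension one.}
The charging scheme also applies to triangles in three-space, and to
their analogues in higher dimensions.

\begin{theorem}\label{T-codim}
Let $d\geq 3$ and $H\geq 16$. Any $n$ points of $\ZZ^d\cap[-H,H]^d$ span
at most $n^{d-1}\exp(O(\log H/\log\log H))$ simplices of dimension $d-1$
with any given nonzero volume.
\end{theorem}
\begin{proof}
Fix a vertex, and let $x_1,\ldots,x_{d-1}$ be the edge vectors at this
vertex. Their cross product $\nu$ is an integer vector, and the volume
prescribes the positive integer $a=\|\nu\|^2=H^{O(1)}$. In every rational
hyperplane through the origin, fix a basis of its integer points. Let $m$
be the determinant of $x_1,\ldots,x_{d-1}$ in the basis of $\nu^\perp$.
Then $\nu$ is $m$ times the cross product of that basis, so $\nu$
determines $m$, and $m$ divides $a$. Charge the tuple as before, using
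coordinates in this basis.

Fix the index $i$ and the $d-2$ vectors $x_j$, $j\neq i$. By
Lemma~\ref{lem:charge}, each value of $\nu$ accounts for at most
$(2\tau(a))^{d-2}$ tuples charged to $i$. The possible $\nu$ lie in the
two-dimensional lattice $\Lambda$ of integer vectors orthogonal to the
fixed ones. Its fundamental area is $\sqrt\Delta$ for a positive integer
$\Delta$. Identify its plane isometrically with $\CC$, and fix one
possible value $\nu_*$. The number $\nu\overline{\nu_*}$ determines $\nu$,
lies in $\ZZ[\sqrt{-\Delta}]$, and has norm $a^2$. An imaginary quadratic
field has at most $\tau(a^2)$ ideals of norm $a^2$ and at most six units.
So there are at most $6\tau(a^2)$ values of $\nu$, and the number of
simplices is $O(\tau(a^2)\tau(a)^{d-2}n^{d-1})$.
\end{proof}

\paragraph{Generalization to algebraic integers.}
In a number field, the length of the primitive normal is replaced by a
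product over all places. The bound depends on the field only through its
degree.

\begin{theorem}\label{T-field}
For every $d\geq 2$ and $\eps>0$ there is a constant $C$ with the
following property. If $K\subset\RR$ is a number field of degree $D$,
then any $n$ points of $\OK^d$ of height at most $H$ span at most
$C^DH^\eps n^d$ simplices of any given nonzero volume.
\end{theorem}
\begin{proof}
Fix a vertex. The edge vectors $x_j$ at this vertex, their determinant
$m$, and their normals all have height at most $Y=(2^DH)^{O(1)}$. Let
$\Sigma$ consist of the embeddings and the primes dividing $m$; then
$\Nm\Sigma\leq Y$ by~\eqref{eq:small}. For $\pp\notin\Sigma$ we have
$|\nu_j|_\pp=1$, because $\nu_j$ and $x_j$ are integral and
$\langle\nu_j,x_j\rangle=m$.

Charge the tuple to an index $i$ for which $\prod_v|\nu_i|_v$ is maximum.
Fix $i$, all the vectors except $x_i$, and an index $j\neq i$. Consider
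the completions charged to $i$ for which $\nu_j$ has a given profile on
$\Sigma$. Let $\nu_j^*$ be one of these normals, and write the others as
$\nu_j^*-t\nu_i$ with $t\in K$. By~\eqref{eq:profile}, any two values of
$t$ satisfy
$$|t-t'|_\sigma\leq\frac{4|\nu_j^*|_\sigma}{|\nu_i|_\sigma}
\qquad\mbox{and}\qquad
|t-t'|_\pp\leq\frac{|\nu_j^*|_\pp}{|\nu_i|_\pp}$$
for all $\sigma$ and all $\pp$. By the choice of $i$, the product of the
right-hand sides is at most $4^D$. So there are at most $48^{2D}$ values
of $t$, by Lemma~\ref{lem:box}. By Lemma~\ref{lem:profiles}, applied with
a sufficiently small exponent, $\nu_j$ takes at most $C_1^DH^{\eps/d}$
values in all, where $C_1=C_1(d,\eps)$. The normals determine the
completion, and the theorem follows.
\end{proof}

\section{Points with denominators}\label{S-rat}

All the proofs so far bound the number of simplices at each vertex
separately. For rational points this is impossible. Consider the points
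$(1/b,a/b)$ and $(x,y)$, for positive integers $a,x\leq k$, $b\leq k^2$,
and $y\leq 2k^2$. Whenever $y=ax+b$, the two points form a triangle of
area $1/2$ with the origin. So one vertex lies in $\Omega(n^{4/3})$
triangles of the same area, although the heights are $O(n)$. (This is an
instance of a construction described in~\cite{dt-08}.) We cannot clear
denominators either, since their least common multiple may be
exponentially large. We therefore let all three sides of a triangle
compete for the charge.

\begin{theorem}\label{T-rat}
For every $\eps>0$ there is a constant $C$ with the following property.
If $K\subset\RR$ is a number field of degree $D$, then any $n$ points of
$K^2$ of height at most $H$ span at most $C^DH^\eps n^2$ triangles of any
given nonzero area.
\end{theorem}
\begin{proof}
We count triples $T=(p_1,p_2,p_3)$ with $\det(p_2-p_1,p_3-p_1)=m$, where
$m\neq 0$ is fixed. Indices are taken modulo $3$. Let
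$s_i=p_{i+1}-p_{i-1}$ be the side opposite to $p_i$. Any two sides have
determinant $\pm m$. We have $H(s_i)\leq 2^DH^2$, and $H(m)\leq 6^DH^3$,
since $m$ is the determinant with rows $(1,p_i)$. Put
$\phi_v(p)=\max(1,|p|_v)$.

\smallskip\noindent{\bf Assigning triangles to sides.}
Call a prime $\pp$ {\em ordinary} for $T$ if $|m|_\pp=1$, if
$|s_i|_\pp\geq 1$ for all $i$, and if $\phi_\pp(p_i)>1$ for at most one
$i$. All other places, including the embeddings, are {\em exceptional}.
At an ordinary prime, the ultrametric inequality gives
\begin{equation}\label{eq:ordinary}
|s_i|_\pp=\phi_\pp(p_{i-1})\,\phi_\pp(p_{i+1}).
\end{equation}
Define
$$\Phi_i=\prod_{\pp\ {\rm ordinary}}\phi_\pp(p_i),\qquad
\Psi_i=\prod_{v\ {\rm exceptional}}|s_i|_v,\qquad
\rho_i=\frac{\Phi_i^2}{\Phi_{i-1}\Phi_{i+1}}\cdot\frac{\Psi_{i-1}}{\Psi_i}.$$
Then $\rho_1\rho_2\rho_3=1$. We charge $T$ to a side $s_i$ with
$\rho_i\leq 1$. By cyclic symmetry, it is enough to fix $p_1$ and $p_2$,
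and to show that at most $C^DH^\eps$ points $p_3$ give a triple with
$\rho_3\leq 1$.

\smallskip\noindent{\bf Partition into classes.}
Let $\Sigma$ consist of the embeddings and of the primes at which
$$|m|_\pp\neq 1,\quad\mbox{or}\quad|p_1|_\pp>1,\quad\mbox{or}\quad
|p_2|_\pp>1,\quad\mbox{or}\quad|s_3|_\pp<1.$$
This set does not depend on $p_3$. By~\eqref{eq:small},
$\Nm\Sigma\leq H(m)^2H^2H(s_3)\leq(2^DH)^{O(1)}$.

Every prime $\pp\notin\Sigma$ is ordinary, whatever $p_3$ is. Indeed, we
have $\phi_\pp(p_1)=\phi_\pp(p_2)=1$ and $|s_3|_\pp=1$, and for $j=1,2$
we have $1=|m|_\pp\leq|s_3|_\pp|s_j|_\pp=|s_j|_\pp$.

Put two choices of $p_3$ in the same class if they have the same set of
exceptional places, the same profile of $s_2$ on $\Sigma$, and the same
value of $\lfloor\log_2\Phi_3\rfloor$. The exceptional places form a
subset of $\Sigma$, and $1\leq\Phi_3\leq H$. By Lemma~\ref{lem:profiles},
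applied with a sufficiently small exponent, there are at most
$C_1^DH^\eps$ classes, where $C_1=C_1(\eps)$.

\smallskip\noindent{\bf The size of a class.}
Fix a class and one of its members $p_3^*$, and mark the quantities that
belong to it with a star. Within the class, $\Phi_1$, $\Phi_2$, and
$\Psi_3$ are constant. Every member has the form $p_3^*+ts_3$ with
$t\in K$. For two distinct members $p_3$ and $p_3'$, we have
$$(t-t')\,s_3=p_3-p_3'=s_2'-s_2.$$
At the exceptional places we apply~\eqref{eq:profile} to $s_2'-s_2$. At
the ordinary primes we apply~\eqref{eq:ordinary} and the inequality
$|p_3-p_3'|_\pp\leq\phi_\pp(p_3)\phi_\pp(p_3')$. This gives
$$|t-t'|_\sigma\leq R_\sigma:=\frac{4|s_2^*|_\sigma}{|s_3|_\sigma},
\qquad
\prod_\pp|t-t'|_\pp\leq Q:=\frac{(2\Phi_3^*)^2}{\Phi_1\Phi_2}
\prod_{\pp\ {\rm exceptional}}\frac{|s_2^*|_\pp}{|s_3|_\pp}.$$
Here $Q\prod_\sigma R_\sigma=4^{D+1}\rho_3^*\leq 16^D$. By
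Lemma~\ref{lem:box}, the class has at most $48^{2D}$ members.
\end{proof}

\begin{corollary}\label{cor:final}
Let $K\subset\RR$ be a number field of degree $o(\log n)$. Any $n$ points
of $K^2$ of height $n^{O(1)}$ span at most $n^{2+o(1)}$ triangles of the
same nonzero area. Any $n$ points of $\OK^d$ of height $n^{O(1)}$ span at
most $n^{d+o(1)}$ simplices of the same nonzero volume.
\end{corollary}

Our results restrict the form of a counterexample to the planar
conjecture. Fix $\delta>0$. By Theorem~\ref{T-sum}, a large set with
$n^{2+\delta}$ unit area triangles must satisfy
$|S+S|\geq n^{1+\Omega(\delta)}$. By Theorem~\ref{T-rat}, every affine
image of it with algebraic coordinates must have superpolynomial height,
or generate a field of degree $\Omega(\log n)$. Fields of logarithmic
degree are the ones used in the recent constructions for unit
distances~\cite{o-26a,s-26}, and our arguments do not exclude them. We
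also do not know whether Theorem~\ref{T-rat} extends to tetrahedra with
rational vertices.

\end{document}
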